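\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wF}{\widetilde{\F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\overline{U}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bB}{\overline{B}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\title{Optimal bounds for the canonical filtration and its partial degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-divisible group, refined partial Hasse invariant, canonical filtration}

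\begin{document}

\begin{abstract}
Consider a $p$-divisible group over a $p$-adic valuation ring, with an unramified action of arbitrary type. Bijakowski expressed the partial degrees of a canonical subgroup through refined partial Hasse invariants, assuming that the subgroup exists and that its degree is within $1/(p+1)$ of the largest possible value. We determine the exact region where his formula holds, and prove that the subgroup exists whenever the refined invariants lie in this region. We then construct the canonical filtration of the $p^n$-torsion, under a bound on the $\mu$-ordinary partial Hasse invariants which is optimal for every $p$, every $n$ and every type.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An elliptic curve over $O_{\mathbb{C}_p}$ has $p+1$ subgroups of order $p$. By the theory of Katz and Lubin (\cite{Ka}, \cite{Lu}), one of them is singled out as soon as the valuation $w$ of the Hasse invariant is less than $p/(p+1)$, and its dual has degree $w$. It lifts canonically to a cyclic subgroup of order $p^n$ if $w<p^{2-n}/(p+1)$. Neither bound can be improved. We look for equally sharp statements for $p$-divisible groups with an unramified action.

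Let $F/\mathbb{Q}_p$ be unramified of degree $f$, and $q=p^f$. Let $K$ be a complete extension of $F$, with real valuation normalized by $v(p)=1$. Let $G$ be a $p$-divisible group over $O_K$ of height $fh$ with an action of $O_F$. Denote by $d_k$ the rank of the part $\omega_{G,k}$ of $\omega_G$ on which $O_F$ acts by the $k$-th power of the Frobenius; the family $(d_k)$ is the type of $G$. Families indexed by $\mathbb{Z}/f\mathbb{Z}$ are viewed as periodic families indexed by $\mathbb{Z}$. Subgroups are finite flat and $O_F$-stable.

Fix a value $\delta\notin\{0,h\}$ taken by the $d_k$. Put $I=\{k\in\mathbb{Z} : d_k=\delta\}$, and let $m$ be the number of classes of $I$ modulo $f$. We write $k^+$ for the smallest element of $I$ greater than $k$. For $a\in I$ we set $a_0=a$ and $a_{i+1}=a_i^+$. The \emph{defect} of a subgroup $C\subset G[p]$ of height $f\delta$ is the vector $\eps(C)$ with coordinates
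$$\eps_k(C)=\min(d_k,\delta)-\deg_k C=\deg_k C^D-\max(\delta-d_k,0)\geq 0 .$$
After choosing an adequate filtration modulo $p$, Bijakowski attaches to $G$ and $\delta$ refined partial Hasse invariants, whose valuations form a vector $w\in[0,1]^f$. He proves that $\eps(C)=w$ if $\sum_{k=1}^f\eps_k(C)<1/(p+1)$ (\cite{Bi}, Theorem 4.3.3). The right condition turns out to be given by the region
$$\R_1=\Big\{x\in\mathbb{R}_{\geq0}^f \ :\ \sum_{l=k}^{k^+}p^{k-l}x_l<1\ \text{ for all } k\Big\}.$$

\begin{bigtheo}\label{A}
There is a subgroup $C\subset G[p]$ of height $f\delta$ with $\eps(C)\in\R_1$ if and only if $w\in\R_1$. In this case $C$ is unique, $w$ does not depend on the adequate filtration, and
$$\deg_k C^D=\max(\delta-d_k,0)+w_k\quad\text{for all }k.$$
The region is exact. Let $x\in[0,1)^f$ be a rational point outside $\R_1$, with $x_k=0$ when $d_k\in\{0,h\}$. Then the formula fails for some $G$ of the given type, some $C$ of defect $x$ and some adequate filtration.
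\end{bigtheo}

We call $C$ the canonical subgroup (of level $1$). The region $\R_1$ contains every $x$ with $\sum x_k<q/(q+1)$, and even every $x$ with $\sum x_k<1$ if $m\geq2$. So this extends the definition in \cite{Bi}, which asks for $\sum\eps_k(C)<1/2$.

Suppose now that the geometric points of a subgroup $C_{n-1}$ are free of rank $\delta$ over $O_F/p^{n-1}$. A \emph{lift} of $C_{n-1}$ is a subgroup containing it, over an extension of $K$, whose geometric points are free of rank $\delta$ over $O_F/p^n$. If $C_{n-1}$ is canonical of level $n-1$, and one of its lifts has strictly larger degree than all the others, we call this lift the canonical subgroup of level $n$. Put
$$\tau_k(x)=\sum_{l\geq k}p^{-l}x_l,\qquad S_k=\sum_{l\geq k,\ l\in I}p^{-l},$$
and for $n\geq2$
$$\R_n=\big\{x\in\mathbb{R}_{\geq0}^f\ :\ \tau_a(x)+\tau_{a^+}(x)<S_{a_{n-1}}\ \text{ for all }a\in I\big\}.$$

\begin{bigtheo}\label{B}
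If $w\in\R_n$, the canonical subgroup $C_n$ of level $n$ exists over $O_K$. If the corresponding hypothesis also holds for a value $\delta'>\delta$, with canonical subgroup $C'_n$, then $C_n\subset C'_n$.
\end{bigtheo}

From this we get the optimal bound for the $\mu$-ordinary partial Hasse invariant $Ha_a(G)$, $a\in I$. Define
$$\kappa_n(a)=\frac{q}{q+1}\sum_{i=n-1}^{n+m-2}p^{a-a_i}=\frac{q-1}{q+1}\,p^aS_{a_{n-1}} .$$

\begin{bigtheo}\label{C}
Let $n\geq1$ and $a\in I$. If $v(Ha_a(G))<\min(1,\kappa_n(a))$, the canonical subgroup of level $n$ exists. For every type there are $K$ and $G$ with $v(Ha_a(G))=\min(1,\kappa_n(a))$ for which it does not. More precisely, for $n=1$ every subgroup of height $f\delta$ of $G[p]$ defined over $K$ has $\eps_a\geq1$, and for $n\geq2$ no lift of $C_{n-1}$ is defined over $K$.
\end{bigtheo}

One always has $\kappa_n(a)\geq q^{2-n}/(q+1)$, with equality if $m=1$. In the ordinary case, that is when $I=\mathbb{Z}$, one finds $\kappa_n(a)=\frac{q-1}{q+1}\cdot\frac{p^{2-n}}{p-1}$. For $n\geq2$ we also show that the conclusion of Theorem \ref{B} can fail at every rational boundary point of $\R_n$ supported on $I$. In the ordinary case these are all the rational boundary points. We do not decide the other ones, and we work only over valuation rings.

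\medskip
\textbf{Relation with earlier work.} Without an action, Fargues (\cite{Fa}) constructed canonical subgroups of every level and computed their degrees. Hattori (\cite{Ha}) reached the bound of Katz and Lubin by successive approximation in Breuil--Kisin modules. For $f=1$ we recover his bound, and our construction in level one follows his idea. For Hilbert modular varieties, Goren and Kassaei (\cite{GK}) found the region $pw_k+w_{k+1}<p$, which is $\R_1$ in the ordinary case. Iterating their construction requires $pw_k+w_{k+1}<p^{2-n}$ in level $n$; for $f,n\geq2$ the region $\R_n$ is strictly larger. Partial degrees in the ordinary case were computed in \cite{Bi0}, where canonical subgroups are characterized by their degree.

For a general type, the canonical filtration is due to Hernandez (\cite{He}). In the simplified form of his theorem, one assumes that $p>4h$ and that the $\mu$-ordinary Hasse invariant has valuation less than $1/(2q^{n-1})$. Recently Nath (\cite{Na}) constructed canonical parabolic reductions for reductive groups over general flat bases, by a contraction argument on a flag variety of the same kind as ours. His main theorem does not make the radius explicit outside the ordinary case. Takaya (\cite{Ta}) obtains canonical level structures on neighborhoods defined through the Hodge--Tate period map. The contribution of this paper lies in the exact region, the partial degrees on that region, and the optimal bounds.

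\medskip
Section 1 translates subgroups and adequate filtrations into semilinear algebra. Section 2 treats the $p$-torsion and Section 3 the higher levels. The examples showing optimality are built in Section 4.

\section{Hasse invariants and Breuil--Kisin--Fargues modules}

\subsection{Adequate filtrations}

Let $\delta_1<\delta_2<\cdots$ be the values of the $d_k$ other than $0$ and $h$. Let $\E=\bigoplus\E_k$ be the contravariant Dieudonn\'e crystal of $G \bmod p$ evaluated at $O_K/p$. It has a Hodge filtration $\F_k\simeq\omega_{G,k}/p$, a Frobenius $\mathrm{Fr}:\E_k^{(p)}\to\E_{k+1}$ and a Verschiebung $\mathrm{Ver}:\E_{k+1}\to\E_k^{(p)}$. An adequate filtration (\cite{Bi}, Section 1.1) is a collection of direct summands $\F_k^{[j]}\subset\E_k$ of the following two kinds.
\begin{itemize}
\item If $d_k\geq\delta_j$, then $\F_k^{[j]}\subset\F_k$ has rank $d_k-\delta_j$. One sets $\wF_{k+1}^{[j]}=\mathrm{Ver}^{-1}((\F_k^{[j]})^{(p)})$ and requires $\F_k^{[j]}\subset\wF_k^{[j]}$. The invariant $h_k^{[j]}$ is the determinant of $\F_k/\F_k^{[j]}\to\E_k/\wF_k^{[j]}$.
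\item If $d_k<\delta_j$, then $\F_k^{[j]}\supset\F_k$ has rank $h+d_k-\delta_j$. One sets $\wF_{k+1}^{[j]}=\mathrm{Fr}((\F_k^{[j]})^{(p)})$ and requires $\wF_k^{[j]}\subset\F_k^{[j]}$. The invariant $h_k^{[j]}$ is the determinant of $\wF_k^{[j]}\to\F_k^{[j]}/\F_k$.
\end{itemize}
For fixed $k$, the summands of each kind must decrease with $j$. For $\delta=\delta_j$ we put $w_k=v(h_k^{[j]})\in[0,1]$. Adequate filtrations always exist (\cite{Bi}, Theorem 3.1.1), and for $a\in I$ one has (\cite{Bi}, Theorem 1.2.3)
\begin{equation}\label{Ha}
v(Ha_a(G))=\min(1,\HH_a(w)),\qquad\text{where }\ \HH_a(x)=\sum_{l=0}^{f-1}p^lx_{a-l}=(q-1)p^a\tau_{a+1}(x).
\end{equation}
The partial degree $\deg_kC$ is the valuation of the Fitting ideal of $\omega_{C,k}$. None of these numbers changes when $K$ is extended.

\subsection{Chains}

Assume that $K$ is perfectoid. Let $R=O_{K^\flat}$, let $\xi$ generate the kernel of $W(R)\to O_K$, and let $t\in R$ be its reduction. Thus $v(t)=1$ and $R/t=O_K/p$. The valuation of a vector or matrix is the minimum of the valuations of its entries. A congruence modulo $t^r$ means that the difference has valuation at least $r$. We use the following classification (\cite{La}, Theorem 1.5, for $p\geq3$; \cite{SW}, Theorem 17.5.2, and \cite{AL} for all $p$).

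\begin{theo}
There is an anti-equivalence $G\mapsto L(G)$ from $p$-divisible groups over $O_K$ to finite free $W(R)$-modules $L$ with a linear map $\phi:\varphi^*L\to L$ whose cokernel is killed by $\xi$. The module $\varphi^*L\otimes A_{cris}$, with the map induced by $\varphi^*\phi$, is functorially the value at $A_{cris}$ of the Dieudonn\'e crystal of $G \bmod p$ with its Frobenius. The Hodge filtration of $\E$ is the image of $\phi^{-1}(\xi L)$.
\end{theo}

The action of $O_F$ decomposes $M=M(G)=L/pL$ into free $R$-modules $M_k$ of rank $h$, and $\phi$ induces maps $A_k:M_{k-1}^{(p)}\to M_k$. We call $(M_k,A_k)$ the \emph{chain} of $G$. Put $B_k=tA_k^{-1}$, and denote reduction modulo $t$ by a bar. Then $\E_k=M_{k-1}^{(p)}/t$ and $\F_k=\Ker\bA_k=\im\bB_k$. On $\E_k^{(p)}$ the Frobenius is $\bA_k^{(p)}$. On $\E_{k+1}$ the Verschiebung is a unit times $\bB_k^{(p)}$, because $\varphi(\xi)/p$ is a unit of $A_{cris}$.

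The cokernel of $\phi$ embeds in $\varphi^*L/\xi$ by $\xi\phi^{-1}$, so it is free over $O_K$. Hence $A_k$ has elementary divisors $1$ and $t$, the latter with multiplicity $d_k$. Conversely every such chain comes from some $G$: write $A_k$ as a diagonal matrix between two invertible ones, and lift the three factors, replacing $t$ by $\xi$.

A \emph{stable family} is a family of direct summands $U_k\subset M_k$ with $A_k(U_{k-1}^{(p)})\subset U_k$. Put $s=h-\delta$.

\begin{prop}\label{sub}
Sending $C$ to the image $U$ of $L(G/C)$ in $M$ gives an inclusion-reversing bijection from the subgroups of $G[p]$ onto the stable families. The subgroup has height $f\delta$ if and only if the $U_k$ have rank $s$. Its partial degree $\deg_kC$ is the valuation of the determinant of $A_k$ on $M/U$.
\end{prop}

\begin{proof}
Subgroups of $G[p]$ correspond to factorizations $G\to G'\to G$ of $p$, hence to $O_F$-stable subobjects $L'$ with $pL\subset L'\subset L$. Multiplication by $p$ embeds $L/L'$ in $L'/pL'$. So $L/L'$ is free over $R$, and $L'/pL$ is a stable family. Conversely, the inverse image in $L$ of a stable family is free. It is preserved by $\phi$, and also by $\xi\phi^{-1}$, since direct summands preserved by $A$ are preserved by $B$. The height is read off on the Dieudonn\'e module of the special fiber.

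Finally, $B_k$ identifies the cokernel of $A_k$ functorially with $\omega_{G,k}/p$. As $\omega_{C,k}$ is killed by $p$, it is the cokernel of $\omega_{G/C,k}/p\to\omega_{G,k}/p$, which is $M_k/(U_k+\im A_k)$.
\end{proof}

\begin{defi}
An \emph{adequate family} (for $\delta$) consists of direct summands $\bU_k\subset M_k/t$ of rank $s$ such that
$$\bA_k(\bU_{k-1}^{(p)})\subset\bU_k\subset\im\bA_k\ \text{ if }d_k\leq\delta,\qquad \im\bA_k\subset\bU_k\ \text{ and }\ \bB_k(\bU_k)\subset\bU_{k-1}^{(p)}\ \text{ if }d_k\geq\delta.$$
For $k\in I$, both conditions say that $\bU_k=\im\bA_k$.
\end{defi}

Given an adequate filtration, put $\bU_k=\bB_k^{-1}(\F_k^{[j]})$ if $d_k\geq\delta$, and $\bU_k=\bA_k(\F_k^{[j]})$ otherwise. Then $\wF_{k+1}^{[j]}=\bU_k^{(p)}$. This identifies adequate filtrations with decreasing sequences of adequate families for $\delta_1,\delta_2,\dots$. Moreover $w_k$ is the valuation of the determinant of
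\begin{equation}\label{hk}
\bA_k:\bU_{k-1}^{(p)}\to\bU_k\ \ (d_k\leq\delta),\qquad \bB_k:(M_k/t)/\bU_k\to(M_{k-1}^{(p)}/t)/\bU_{k-1}^{(p)}\ \ (d_k\geq\delta).
\end{equation}
\emph{Duality} replaces $A_k,U_k,\bU_k,d_k,\delta$ by ${}^tB_k,U_k^\bot,\bU_k^\bot,h-d_k,h-\delta$. It preserves stability and adequacy.

\begin{lemm}\label{ext}
For any direct summand $\bU_{k-1}$ of rank $s$, there is a $\bU_k$ satisfying the condition of adequacy at $k$. Every adequate family comes from an adequate filtration.
\end{lemm}

\begin{proof}
We argue as in \cite{Bi}, Theorem 3.1.1. In a finite free $R/t$-module of rank at least $i$, a submodule with $i$ generators lies in a direct summand of rank $i$. This gives the first claim if $d_k\leq\delta$, and the other case is dual.

By duality, it remains to find inside $\bU$ an adequate family $\bU'$ for the next value $\delta'>\delta$. Put $\bU'_k=\im\bA_k$ when $d_k=\delta'$, and proceed by induction on $k$ from these indices. If $d_k\leq\delta$, take a summand of $\bU_k$ of rank $h-\delta'$ containing $\bA_k(\bU'^{(p)}_{k-1})$. If $d_k>\delta'$, take the inverse image of a summand of corank $\delta'-\delta$ of $\bU_k/\im\bA_k$ which $\bB_k$ maps to zero in $(\bU_{k-1}/\bU'_{k-1})^{(p)}$.
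\end{proof}

\subsection{Exterior powers}

Let $P_k=\bigwedge^sM_k$, and define a Frobenius-semilinear map $\Lambda_k:P_{k-1}\to P_k$ by
$$\Lambda_k(y)=t^{-\max(0,d_k-\delta)}\,({\textstyle\bigwedge^s}A_k)(y^{(p)}).$$
The elementary divisors of $A_k$ show that $\Lambda_k$ is integral, and nonzero modulo the maximal ideal. For $k\in I$, they also show that its image modulo $t$ spans $\bigwedge^s\im\bA_k$, and that
\begin{equation}\label{wedge}
v(\Lambda_ky\wedge\Lambda_kz)\geq1+p\,v(y\wedge z)\qquad(k\in I).
\end{equation}
By Jacobi's identity on minors, duality changes $\Lambda_k$ only by a unit, once $\bigwedge^sM_k$ is identified with $\bigwedge^\delta M_k^\vee$. So \eqref{hk} takes a uniform shape: if $\bar u_k$ generates $\bigwedge^s\bU_k$, then
\begin{equation}\label{key}
\Lambda_k(\bar u_{k-1})\equiv\eta_k\bar u_k \pmod t,\qquad\text{with }\min(1,v(\eta_k))=w_k.
\end{equation}

Let $U\subset M_{k-1}$ be a direct summand of rank $s$, and $u$ a generator of $\bigwedge^sU$. We write $\Phi_k(U)$ for the saturation of $A_k(U^{(p)})$, and put $\eps_k(U)=v(\Lambda_ku)$. Stable families are those with $\Phi_k(U_{k-1})=U_k$. For the family attached to $C$, Proposition \ref{sub} gives $\eps_k(U_{k-1})=\eps_k(C)$. For two summands put $\rho(U,U')=v(u\wedge u')$. This is the largest $r$ such that $U\equiv U'$ modulo $t^r$, and it makes the Grassmannian a complete ultrametric space.

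\begin{lemm}\label{step}
Let $U,U'\subset M_{k-1}$ be direct summands of rank $s$. Put $\eps=\eps_k(U)$ and $\rho=\rho(U,U')$.
\begin{enumerate}
\item If $k\in I$ and $\eps<1$, then $\Phi_k(U)\equiv\im\bA_k$ modulo $t^{1-\eps}$.
\item If $p\rho>\eps$, then $\eps_k(U')=\eps$ and $\rho(\Phi_kU,\Phi_kU')\geq p\rho-\eps$. If moreover $k\in I$, then $\rho(\Phi_kU,\Phi_kU')\geq p\rho+1-2\eps$.
\end{enumerate}
\end{lemm}

\begin{proof}
A generator of $\bigwedge^s\Phi_k(U)$ is obtained by dividing $\Lambda_ku$ by an element of valuation $\eps$. This gives (1). In (2) we may assume $u'\equiv u$ modulo $t^\rho$. Then $\Lambda_ku'\equiv\Lambda_ku$ modulo $t^{p\rho}$, which gives the first two claims. The last one follows from \eqref{wedge}.
\end{proof}

\section{The canonical subgroup of the $p$-torsion}

In Sections 2 and 3 we assume that $K$ is algebraically closed. This is harmless: the subgroups we construct are characterized by partial degrees, so they are Galois-stable and descend to the original field.

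\subsection{The regions}

For $x\in\mathbb{R}^f_{\geq0}$, define periodic sequences $r_k$ and $r'_k$ by
$$r'_k=\min(1,pr_{k-1}),\qquad r_k=1-x_k\ \ (k\in I),\qquad r_k=r'_k-x_k\ \ (k\notin I).$$

\begin{lemm}\label{radii}
One has $x\in\R_1$ if and only if $r'_k>x_k$ for all $k$. In this case $0<r_k\leq1$.
\end{lemm}

\begin{proof}
Let $a\in I$ and $a<k\leq a^+$. By induction on $k$,
$$p^{-k}(r'_k-x_k)=\min_{a\leq i\leq k}\Big(p^{-i}-\sum_{l=i}^kp^{-l}x_l\Big).$$
The inequalities defining $\R_1$ say that the terms with $i<k=a^+$ are positive. They imply that all the other terms are, since $x\geq0$.
\end{proof}

\begin{lemm}\label{regions}
Let $x\in\mathbb{R}^f_{\geq0}$.
\begin{enumerate}
\item If $\tau_a(x)<S_{a^+}$ for all $a\in I$, then $x\in\R_1$. In particular $\R_1\supset\R_2\supset\cdots$.
\item If $\sum_{k=1}^fx_k<\min(1,\kappa_n(a))$ for all $a\in I$, then $x\in\R_n$.
\item If $\HH_b(x)<\min(1,\kappa_n(b))$ for some $b\in I$, then $x\in\R_n$.
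\end{enumerate}
\end{lemm}

\begin{proof}
Note that $S_{k+1}\leq p^{-k}$ for all $k$, and hence $S_a\geq2S_{a^+}$ for $a\in I$.

(1) For $a\leq k<a^+$ we have $\sum_{l=k}^{a^+}p^{-l}x_l\leq\tau_a(x)<S_{a^+}=S_{k+1}\leq p^{-k}$.

(2) Let $n=1$. If $m\geq2$, the integers of $[k,k^+]$ are distinct modulo $f$, so $\sum_{l=k}^{k^+}p^{k-l}x_l\leq\sum x_l<1$. If $m=1$, the left side is at most $(1+q^{-1})\sum x_l$, and $\kappa_1=q/(q+1)$. For $n\geq2$, summing geometric series gives
$$\tau_a(x)+\tau_{a^+}(x)\leq\tau_a(x)+\tau_{a+1}(x)=\frac{q+1}{q-1}p^{-a}x_a+\frac{2q}{q-1}\sum_{l=a+1}^{a+f-1}p^{-l}x_l\leq\frac{q+1}{q-1}p^{-a}\sum_{l=1}^fx_l .$$

(3) For $n=1$, use $\sum x_l\leq\HH_b(x)$ and the argument just given. For $n\geq2$, put $T=\tau_{b+1}(x)$, so that $(q+1)T<S_{b_{n-1}}$. By periodicity it suffices to treat $a\in I$ with $b-f<a\leq b$. Then $\tau_a(x)\leq\tau_{b+1-f}(x)=qT$. If $a=b$, we get $\tau_a(x)+\tau_{a^+}(x)\leq(q+1)T$. If $a<b$, we get $\tau_a(x)+\tau_{a^+}(x)\leq2qT<2S_{b_{n-1}}\leq S_{a_{n-1}}$.
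\end{proof}

\subsection{Existence and partial degrees}

Fix an adequate filtration, with associated family $\bU$ and invariants $w$. For $x\in\R_1$, let $\B_k(x)$ be the set of direct summands of $M_k$ congruent to $\bU_k$ modulo $t^{r_k}$.

\begin{lemm}\label{ball}
Let $x\in\R_1$ and $U\in\B_{k-1}(x)$. If one of the numbers $\eps_k(U)$ and $w_k$ equals $x_k$, then so does the other, and $\Phi_k(U)\in\B_k(x)$.
\end{lemm}

\begin{proof}
By \eqref{key}, a suitable generator $u$ of $\bigwedge^sU$ satisfies $\Lambda_ku\equiv\eta_k\bar u_k$ modulo $t^{r'_k}$. Since $x_k<r'_k\leq1$, the first claim follows, and $\Phi_k(U)\equiv\bU_k$ modulo $t^{r'_k-x_k}$. This concludes if $k\notin I$. If $k\in I$, use Lemma \ref{step}(1).
\end{proof}

\begin{theo}\label{one}
\begin{enumerate}
\item If $C\subset G[p]$ has height $f\delta$ and $\eps(C)\in\R_1$, then $w=\eps(C)$.
\item If $w\in\R_1$, there is a subgroup $C$ of height $f\delta$ with $\eps(C)=w$. Any other subgroup $C'\subset G[p]$ of this height satisfies $\deg_aC'<\deg_aC$ for all $a\in I$.
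\item If the canonical subgroups for $\delta<\delta'$ both exist, the first is contained in the second.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Let $x=\eps(C)$, let $U$ be the stable family of $C$, and let $a\in I$. Lemma \ref{step}(1) gives $U_a\in\B_a(x)$. Lemma \ref{ball} then shows by induction that $w_k=x_k$ and $U_k\in\B_k(x)$ for all $k>a$.

(2) Take $x=w$. By Lemma \ref{ball}, $\Phi_k$ maps $\B_{k-1}(w)$ to $\B_k(w)$, and $\eps_k=w_k$ on $\B_{k-1}(w)$. Follow two elements of $\B_a(w)$ along these maps, and let $\rho_k\geq r_k$ be the value of $\rho$ at step $k$. Lemma \ref{step}(2) applies, and gives
$$\rho_k-r_k\geq p(\rho_{k-1}-r_{k-1})+\begin{cases}pr_{k-1}-w_k&\text{if }k\in I,\\0&\text{otherwise.}\end{cases}$$
Since $pr_{k-1}>w_k$, the map $\Phi_{a+f}\circ\dots\circ\Phi_{a+1}$ increases $\rho$ by at least a fixed positive amount. So it is a contraction of $\B_a(w)$, and has a unique fixed point there. This defines a stable family, hence a subgroup $C$ with $\eps(C)=w$, which does not depend on $a$.

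If $\deg_aC'\geq\deg_aC$, then $\eps_a(C')\leq w_a$. By Lemma \ref{step}(1) the family $U'$ of $C'$ satisfies $U'_a\in\B_a(w)$. As $U'_a$ is a fixed point, $C'=C$.

(3) The adequate families for $\delta$ and $\delta'$ satisfy $\bU'_0\subset\bU_0$. Lift them to direct summands $U'\subset U$ of $M_0$. Taking the saturated image under $A_k$ preserves inclusions, and by (2) the iterates converge to the two canonical stable families. These are therefore nested.
\end{proof}

This proves Theorem \ref{A}, apart from the optimality.

\section{Higher levels}

\subsection{Lifting a subgroup}

Let $C_i$ have geometric points free of rank $\delta$ over $O_F/p^i$, with $i\geq1$, and let $C_{i-1}$ be the subgroup with points $pC_i$. A subgroup $D\subset(G/C_i)[p]$ of height $f\delta$ comes from a lift of $C_i$ if and only if $p:D\to C_i/C_{i-1}$ is injective on points. This means that $D$ generically meets the image of $(G/C_{i-1})[p]$ trivially. Thus lifting $C_i$ is the same as lifting $C_i/C_{i-1}$ in $G/C_{i-1}$, and it is enough to study the case $i=1$.

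\begin{prop}\label{lift}
Let $C\subset G[p]$ have height $f\delta$ and defect $\eps\in\R_2$. Then one lift $\widetilde C$ of $C$ has strictly larger degree than all the others. The defect $\eps'$ of $\widetilde C/C\subset(G/C)[p]$ satisfies $\tau_k(\eps')<S_k$ for all $k$. If moreover
\begin{equation}\label{star}
\sum_{l=a}^{a^+}p^{-l}\eps_l<p^{-a^+}\quad\text{for all }a\in I,
\end{equation}
then $\tau_{a+1}(\eps')=\tau_a(\eps)$ for all $a\in I$.
\end{prop}

\begin{proof}
\emph{An affine equation.} Let $U$ be the stable family of $C$. In this proof, $P_k$ and $\Lambda_k$ refer to the chain $M'$ of $G/C$. There is an exact sequence of chains
$$0\to Q\to M'\to U\to0,\qquad Q=pL(G)/pL(G/C),$$
in which $Q$ is the stable family of $G[p]/C$. By Proposition \ref{sub}, lifts of $C$ correspond to stable families $U'\subset M'$ of rank $s$ with $U'\cap Q=0$.

Choosing generators of the $\bigwedge^sU_k$, we get surjective linear forms $\ell_k:P_k\to R$ with
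$$\ell_k(\Lambda_ky)=c_k\,\ell_{k-1}(y)^p,\qquad v(c_k)=\eps_k.$$
Put $\Theta_k=c_k^{-1}\Lambda_k$. Lifts then correspond to periodic sequences of decomposable vectors $y_k\in P_k[1/t]$ with $\ell_k(y_k)=1$ and $\Theta_ky_{k-1}=y_k$.

On $P_k[1/t]$ we use the rescaled valuation $\nu=p^{-k}v$, and we put $\beta_k=p^{-k}\eps_k$. To a lift we attach the numbers $\lambda_k=-\nu(y_k)$. The sequence $p^k\lambda_k$ is periodic, and the defect $\eps'$ of the lift is given by
\begin{equation}\label{flow}
p^{-k}\eps'_k=\beta_k+\lambda_{k-1}-\lambda_k.
\end{equation}
Summing, we obtain
\begin{equation}\label{sums}
\tau_{k+1}(\eps')=\tau_{k+1}(\eps)+\lambda_k,\qquad\sum_{k=1}^f\eps'_k=\sum_{k=1}^f\eps_k+(p-1)\sum_{k=1}^fp^k\lambda_k.
\end{equation}
It therefore suffices to find a lift whose $\lambda_k$ are all strictly smaller than those of any other.

\emph{The linear part.} Choose a periodic sequence of decomposable vectors $o_k\in P_k$ with $\ell_k(o_k)=1$. Let $z\in\Ker\ell_{k-1}$. If $k\in I$, apply \eqref{wedge} to $o_{k-1}$ and $z$, and contract with $\ell_k$. This gives
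\begin{equation}\label{kernel}
v(\Lambda_kz)\geq1-\eps_k+p\,v(z)\qquad(k\in I).
\end{equation}
Hence for every $k$ we have $\nu(\Theta_kz)\geq\nu(z)+\gamma_k$, where
$$\gamma_k=p^{-k}-2\beta_k\ \ (k\in I),\qquad\gamma_k=-\beta_k\ \ (k\notin I).$$
Put $\Gamma_k=\sum_{l>k}\gamma_l$. For $a\in I$ and $a\leq k<a^+$, the hypothesis $\eps\in\R_2$ yields
$$\Gamma_k-\beta_k\geq S_{a^+}-\tau_a(\eps)-\tau_{a^+}(\eps)>0.$$

\emph{Existence.} The vector $z_i=\Theta_io_{i-1}-o_i$ lies in $\Ker\ell_i$, and $\nu(z_i)\geq-\beta_i$. Consider
\begin{equation}\label{series}
y_k=\lim_{i\to-\infty}\Theta_k\cdots\Theta_{i+1}o_i=o_k+\sum_{i\leq k}\Theta_k\cdots\Theta_{i+1}z_i.
\end{equation}
The term of index $i$ in the sum satisfies $\nu\geq(\Gamma_i-\beta_i)-\Gamma_k$. The positive number $\Gamma_i-\beta_i$ is multiplied by $q$ when $i$ is replaced by $i-f$, so the series converges. Its sum is periodic in $k$, and is decomposable as a limit of decomposable vectors. It defines a lift $\widetilde C$ with $\lambda_k<\Gamma_k$. By \eqref{sums}, we get $\tau_{k+1}(\eps')<\tau_{k+1}(\eps)+\Gamma_k\leq S_{k+1}$.

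\emph{Maximality.} Let $y^*$ be another lift, and $z^*=y^*-y$. Then $z^*_k$ is a nonzero element of $\Ker\ell_k$, and $\Theta_kz^*_{k-1}=z^*_k$. The sequence $\nu(z^*_k)+\Gamma_k$ is nondecreasing and tends to $0$, so $\nu(z^*_k)\leq-\Gamma_k<\nu(y_k)$. Thus $\lambda^*_k\geq\Gamma_k>\lambda_k$ for all $k$.

\emph{The last assertion.} Assume \eqref{star}, and let $a\in I$. By \eqref{sums} we must show that $\lambda_a=\beta_a$. Since $\eps_a<1$, the inequality \eqref{kernel} shows that $\Lambda_a$ vanishes on $\Ker\ell_{a-1}$ modulo the maximal ideal. So it does not vanish on $o_{a-1}$, and $o_a+z_a=\Theta_ao_{a-1}$ has $\nu=-\beta_a$. For $i<a$, the term of index $i$ in the series \eqref{series} for $y_a$ satisfies
$$\nu+\beta_a\geq\beta_a-\beta_i+\sum_{l=i+1}^a\gamma_l=\sum_{c\in I,\ i<c^+\leq a}\Big(p^{-c^+}-\sum_{l=\max(c,i)}^{c^+}\beta_l\Big)>0.$$
Hence $\nu(y_a)=-\beta_a$.
\end{proof}

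\begin{rema}
The last assertion amounts to $\sum_{l=a+1}^{a^+}p^{-l}\eps'_l=\sum_{l=a}^{a^+-1}p^{-l}\eps_l$ for all $a\in I$. In the ordinary case it reads $\eps'_k=p\eps_{k-1}$, as in \cite{GK} and \cite{Bi0}.
\end{rema}

\subsection{The canonical filtration}

\begin{proof}[Proof of Theorem \ref{B}]
The case $n=1$ is Theorem \ref{one}. Let $n\geq2$. By Lemma \ref{regions}(1) and Theorem \ref{one}, the subgroup $C_1$ exists and has defect $w\in\R_n$.

In Proposition \ref{lift}, suppose that $\eps\in\R_N$ with $N\geq3$. Then \eqref{star} holds, since $\tau_a(\eps)<S_{a_2}\leq p^{-a^+}$. So $\tau_{a^+}(\eps')\leq\tau_{a+1}(\eps')=\tau_a(\eps)$ for all $a\in I$, and hence $\eps'\in\R_{N-1}$. We may therefore apply the proposition $n-1$ times. As the degree is additive, this constructs $C_2,\dots,C_n$.

We prove $C_n\subset C'_n$ by induction on $n$. Let $M,M'$ be the chains of $G/C_{n-1}$ and $G/C'_{n-1}$. Let $U,U'$ be the stable families of $C_n/C_{n-1}$ and $C'_n/C'_{n-1}$, and let $\eps,\eps'$ be their defects. The inclusion $C_{n-1}\subset C'_{n-1}$ gives a map $M'\to M$, hence a map of chains $\psi:U'\to M/U$. It vanishes if and only if $C_n\subset C'_n$. Suppose that it does not; then every $\psi_k$ is nonzero, and $\psi_k=A_k\psi_{k-1}^{(p)}A_k'^{-1}$.

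On $M/U$ we have $v(A_k)\geq0$. If $d_k\geq\delta$ we even have $v(A_k)\geq1-\eps_k$, because $\det B_k$ has valuation $\eps_k$ there. On $U'$ we have $v(A_k'^{-1})\geq-1$, and $v(A_k'^{-1})\geq-\eps'_k$ if $d_k\leq\delta'$. Therefore
$$v(\psi_k)\geq p\,v(\psi_{k-1})-\eps_k-\eps'_k+\begin{cases}1&\text{if }\delta\leq d_k\leq\delta',\\0&\text{otherwise.}\end{cases}$$
Multiply by $p^{-k}$ and sum over $k\geq1$. Writing $S'_1$ for the analogue of $S_1$ for $\delta'$, we find
$$0\geq v(\psi_0)+\big(S_1-\tau_1(\eps)\big)+\big(S'_1-\tau_1(\eps')\big).$$
The right side is positive by Proposition \ref{lift}, a contradiction.
\end{proof}

The existence statement in Theorem \ref{C} follows, by \eqref{Ha} and Lemma \ref{regions}(3).

\section{Optimality}

In this section $K$ is the completion of the field generated over $F$ by a compatible system of roots $p^{1/N}$, $N\geq1$. It is perfectoid with residue field $\mathbb{F}_q$, and we may choose $\xi$ so that $t$ has compatible powers $t^r\in K^\flat$ for all $r\in\mathbb{Q}$.

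\subsection{The formula for the partial degrees}

The next proposition completes the proof of Theorem \ref{A}.

\begin{prop}
Let $x\in[0,1)^f$ be a rational point outside $\R_1$, with $x_k=0$ when $d_k\in\{0,h\}$. There are a group $G$ of type $(d_k)$, a subgroup $C$ of defect $x$, and an adequate filtration with $w\neq x$.
\end{prop}

\begin{proof}
Let $M_k=R^h$ and $U_k=\langle e_1,\dots,e_s\rangle$. If $d_k=0$, let $A_k$ be the identity. If $0<d_k\leq\delta$, define $A_k$ by
$$e_1\mapsto t^{x_k}e_1,\qquad e_h\mapsto e_1+t^{1-x_k}e_h,\qquad e_i\mapsto e_i\ \ (1<i\leq h-d_k),\qquad e_i\mapsto te_i\ \ (h-d_k<i<h).$$
Then $\im\bA_k=\langle e_1+t^{1-x_k}e_h,e_2,\dots,e_{h-d_k}\rangle$. If $d_k>\delta$, take the dual of the map so defined for $(h-d_k,h-\delta)$. The family $U$ is stable with defect $x$. We may compose $A_k$ on the right with any automorphism preserving $U_{k-1}^{(p)}$ without changing this, and without changing $\im\bA_k$.

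Say that a summand of $(R/t)^h$ has \emph{position} $r\in(0,1]$ if an automorphism preserving $\langle e_1,\dots,e_s\rangle$ carries it to $\langle e_1+t^re_h,e_2,\dots,e_s\rangle$. This notion is self-dual, and the Frobenius twist turns position $r$ into position $\min(1,pr)$.

By Lemma \ref{radii}, there are $a\in I$ and $a<b\leq a^+$ such that $r'_k>x_k$ for $a<k<b$, while $0<r'_b\leq x_b$. The summand $\bU_a=\im\bA_a$ has position $r_a$. For $a<k<b$ we construct $\bU_k$, adequate at $k$ and of position $r_k$. By duality we may assume $d_k<\delta$. If $d_k=0$, take $\bU_k=\bU_{k-1}^{(p)}$. Otherwise, compose $A_k$ with an automorphism so that $\bU_{k-1}^{(p)}=\langle e_1+t^{r'_k}e_{s+1},e_2,\dots,e_s\rangle$, and take
$$\bU_k=\langle e_1+t^{1-x_k}e_h+t^{r'_k-x_k}e_{s+1},\ e_2,\dots,e_s\rangle.$$

At the index $b$ we have $0<d_b<h$, since $x_b>0$, and by duality we may assume $d_b\leq\delta$. Arrange that $\bU_{b-1}^{(p)}=\langle e_1-t^{r'_b}e_h,e_2,\dots,e_s\rangle$. These adjustments are compatible, as $a+1,\dots,b$ are distinct modulo $f$. Complete the $\bU_k$ to an adequate filtration by Lemma \ref{ext}. We have
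$$A_b(e_1-t^{r'_b}e_h)\equiv(t^{x_b}-t^{r'_b})(e_1+t^{1-x_b}e_h)\pmod t.$$
So $w_b=r'_b$ if $r'_b<x_b$, and $w_b=1$ if $r'_b=x_b$. In both cases $w_b\neq x_b$.
\end{proof}

\subsection{The bound in level one}

The remaining examples have the form $G=X\times Y$. The group $X$ has height $2f$ and type $d_k(X)=0,1,2$, according as $d_k<\delta$, $d_k=\delta$, $d_k>\delta$. For $k\notin I$, its matrix $A_k$ will be the scalar $1$ or $t$. The group $Y$ has height $(h-2)f$. It is given by the matrices $\mathrm{diag}(1,\dots,1,\xi,\dots,\xi)$, in which $\xi$ appears $d_k-d_k(X)$ times. Let $Y^+$ be the direct factor of $Y$ defined by the last $\delta-1$ basis vectors. For $E\subset X[p]$ of height $f$, the subgroup $E\times Y^+[p]$ has height $f\delta$ and the same defect as $E$.

\begin{prop}
Let $a\in I$. There is a group $G$ of type $(d_k)$ with $v(Ha_a(G))=\min(1,\kappa_1(a))$, such that every subgroup of $G[p]$ of height $f\delta$ defined over $K$ has $\eps_a\geq1$.
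\end{prop}

\begin{proof}
Put $\kappa=\kappa_1(a)$ and $\Sigma=\sum_{c\in I,\ a-f<c<a}p^{a-c}$, so that $(q+1)\kappa=q+\Sigma$. Choose an irreducible polynomial $Z^2+\alpha_1Z+\alpha_0$ over $\mathbb{F}_q$ with $\alpha_1\neq0$. Let $X$ have matrices
$$A_a=\begin{pmatrix}\alpha_1t^\kappa&1\\-\alpha_0t&0\end{pmatrix},\qquad A_c=\begin{pmatrix}1&0\\0&t\end{pmatrix}\ \text{ for the other classes }c\text{ of }I.$$
The vector $e_1$ and the first $s-1$ basis vectors for $Y$ span an adequate family. It has $w_a=\min(1,\kappa)$, and the other coordinates of $w$ vanish. Lemma \ref{ext} and \eqref{Ha} give the value of $v(Ha_a(G))$.

The line $Re_2\subset M_a(X)$ is not part of a stable family. The line through $(1,z)$ is part of one only if $t^\Sigma z^{q+1}+\alpha_1t^\kappa z+\alpha_0t=0$. With $z=t^{1-\kappa}Z$, this becomes $Z^{q+1}+\alpha_1Z+\alpha_0=0$. There is no solution in $K^\flat$, since there is none in $\mathbb{F}_q$.

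So $M(X)[1/t]$ is simple of rank $2$, whereas $M(Y)[1/t]$ is a sum of chains of rank $1$. Every subgroup of $G[p]$ over $K$ is therefore of the form $C'$ or $X[p]\times C'$, with $C'\subset Y[p]$. If it has height $f\delta$, its $a$-th partial degree is at most $\deg_aY[p]=\delta-1$ in the first case, and at most $1+(\delta-2)$ in the second.
\end{proof}

\subsection{The bound in higher level}

\begin{theo}\label{sharp}
Let $n\geq2$. Let $x\in\mathbb{Q}_{\geq0}^f$ vanish outside $I$ and satisfy $\tau_a(x)+\tau_{a^+}(x)\leq S_{a_{n-1}}$ for all $a\in I$, with equality for at least one $a$. There is a group $G$ of type $(d_k)$ with $w=x$, whose canonical subgroup of level $n-1$ exists and has no lift defined over $K$.
\end{theo}

\begin{proof}
For $z$ supported on $I$, define $z^\sharp$, also supported on $I$, by $p^{-a^+}z^\sharp_{a^+}=p^{-a}z_a$. Let $x^{(i)}$ be the $i$-th iterate of $x$ under this bijection, and $y=x^{(n-2)}$. Then $\tau_a(y)+\tau_{a^+}(y)\leq S_{a^+}$ for all $a\in I$, with at least one equality. Since $x\neq0$, Lemma \ref{regions}(1) shows that $x^{(i)}\in\R_1$ for $0\leq i\leq n-2$.

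Define $\beta_k,\gamma_k,\Gamma_k$ from $y$ as in the proof of Proposition \ref{lift}, and put $g_k=p^k\Gamma_k$. For $a\in I$ we have $g_a\geq y_a$, with at least one equality. All the $g_k$ are positive: for $a\leq k<a^+$ we have $\Gamma_k=\Gamma_{a^+}+\gamma_{a^+}\geq p^{-a^+}-\beta_{a^+}>0$.

\emph{Step 1: a chain with a single stable line.} Consider the chain of rank $2$ with
$$A_k=\begin{pmatrix}t^{y_k}&0\\c_k&t^{1-y_k}\end{pmatrix},\qquad c_k\in\mathbb{F}_q^\times,$$
for $k\in I$, and with scalar matrices elsewhere, as in the previous subsection. The family $Q^0=Re_2$ is stable. The lines through $(1,t^{-g_k}Z_k)$ form a stable family if and only if
$$Z_k=Z_{k-1}^p+c_kt^{g_k-y_k}\ \ (k\in I),\qquad Z_k=Z_{k-1}^p\ \ (k\notin I).$$
This forces $Z_0-Z_0^q$ to be an element of $R$ with residue $\sum c_k^{p^{-k}}$, the sum being over the $k\in I\cap(-f,0]$ with $g_k=y_k$. Choose the $c_k$ so that this sum is nonzero. This is possible, since the sum has a single term when $q=2$. Then there is no solution in $K^\flat$, and $Q^0$ is the only stable family of rank one.

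\emph{Step 2: lifting the chain and the line.} We lift the chain to a module $L(X_0)$ such that $Q^0$ lifts to a stable family of lines in $L(X_0)\otimes W(K^\flat)$. Start with any lifts $\widetilde A_k$ defining a $p$-divisible group. Suppose that the lines through $(\zeta_k,1)$, with $\zeta_k\in pW(K^\flat)$, are stable modulo $p^i$ for some $i\geq1$. Modulo $p^{i+1}$, the image of the $(k-1)$-th line passes through $(\zeta_k+p^i[\eta_k],1)$ for some $\eta_k\in K^\flat$.

Replace $\zeta_k$ by $\zeta_k+p^i[t^{g_k}Z_k]$, and $\widetilde A_k$ by $\left(\begin{smallmatrix}1&p^i[b_k]\\0&1\end{smallmatrix}\right)\widetilde A_k$, where $Z_k\in K^\flat$ and $b_k\in R$. The homography of $A_k$ has derivative $t^{-p^k\gamma_k}$ at $0$, and $pg_{k-1}-p^k\gamma_k=g_k$. So $\eta_k$ is replaced by
$$\eta_k+b_k+t^{g_k}(Z_{k-1}^p-Z_k).$$
We make this vanish for $0<k<f$ with $b_k=0$, by expressing $Z_k$ in terms of $Z_0$. The last condition has the form $Z_0^q-Z_0+\eta\in t^{-g_0}R$, for a given $\eta\in K^\flat$. Take $Z_0=-(\eta^{1/q}+\dots+\eta^{1/q^N})$. The left side is then $\eta^{1/q^N}$, which lies in $t^{-g_0}R$ for large $N$ because $g_0>0$. Letting $i\to\infty$, we obtain $X_0$ and a stable family of lines $\Pi$ in $L(X_0)\otimes W(K^\flat)[1/p]$.

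\emph{Step 3: a sequence of isogenies.} Define groups $X_i$, isogenous to $X_0$, as follows. A generator of $\Pi\cap(L(X_i)\otimes W(K^\flat))$ reduces modulo $p$ to a vector spanning a stable family of lines. Let $Q^i$ be its intersection with $M(X_i)$, let $D_i\subset X_i[p]$ be the corresponding subgroup, and put $X_{i+1}=X_i/D_i$. The subgroup $E_{i+1}=X_i[p]/D_i$ satisfies $X_{i+1}/E_{i+1}\simeq X_i$. Its stable family $U^{i+1}$ is the kernel of $M(X_{i+1})\to Q^i$. The chosen generator lies in $L(X_{i+1})\otimes W(K^\flat)$ and has nonzero image in $Q^i[1/t]$. Hence $Q^{i+1}\neq U^{i+1}$, that is $D_{i+1}\neq E_{i+1}$.

All defects vanish outside $I$, and $\eps_a(E_{i+1})=\deg_aD_i$ for $a\in I$. In particular $\eps(E_1)=y$. We claim that if $z=\eps(E_i)$ lies in $\R_1$, then $z'=\eps(E_{i+1})$ satisfies $z'^\sharp=z$.

Let $a\in I$. Theorem \ref{one}(2) gives $\eps_a(D_i)=1-z'_a>z_a$. In bases where $A_a=\mathrm{diag}(1,t)$, a line with $\eps_a>0$ is sent by $\Phi_a$ to a line $N$ with $\rho(N,Re_1)=1-\eps_a$. So $\rho(Q^i_a,Re_1)=z'_a$, whereas $\rho(U^i_a,Re_1)\geq1-z_a>z'_a$. It follows that $\rho(U^i_a,Q^i_a)=z'_a$. Now apply $\Lambda_{a^+}\cdots\Lambda_{a+1}$ to generators of these two lines and take the determinant. This gives
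$$z_{a^+}+(1-z'_{a^+})+\rho(U^i_{a^+},Q^i_{a^+})=1+p^{a^+-a}\rho(U^i_a,Q^i_a),$$
that is $z_{a^+}=p^{a^+-a}z'_a$. This proves the claim. Hence $\eps(E_i)=x^{(n-1-i)}$ for $1\leq i\leq n-1$.

\emph{Step 4: conclusion.} Let $X=X_{n-1}$ and $G=X\times Y$. For $i\leq n-1$, let $C_i$ be the product of $\Ker(X\to X_{n-1-i})$ and $Y^+[p^i]$. Since $D_l\neq E_l$ for all $l\geq1$, each $C_{i+1}$ is a lift of $C_i$ for $1\leq i\leq n-2$. For $0\leq i\leq n-2$, the defect of $C_{i+1}/C_i$ is $x^{(i)}$, which lies in $\R_1$ and vanishes outside $I$. By Theorem \ref{one}(2), $C_{i+1}/C_i$ has strictly larger degree than any other subgroup of $(G/C_i)[p]$ of the same height. So $C_1,\dots,C_{n-1}$ are the canonical subgroups, and $w=x$.

The chain of $G/C_{n-1}$ is $M(X_0)\oplus M(Y)$. A lift of $C_{n-1}$ over $K$ would give a stable complement to $Q^0\oplus M(Y^+)$ after inverting $t$, and hence one to $Q^0$ in $M(X_0)[1/t]$. This is excluded by Step 1.
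\end{proof}

\begin{proof}[End of the proof of Theorem \ref{C}]
Let $n\geq2$ and $a\in I$, so that $\kappa_n(a)<1$. Let $x$ be supported on the class of $a$, with $x_a=\kappa_n(a)$. By Lemma \ref{regions}(3), $x$ lies in the closure of $\R_n$. Moreover
$$\tau_a(x)+\tau_{a^+}(x)=\frac{q+1}{q-1}p^{-a}x_a=S_{a_{n-1}}.$$
Theorem \ref{sharp} therefore applies, and the group it provides has $v(Ha_a(G))=\kappa_n(a)$ by \eqref{Ha}. It has no canonical subgroup of level $n$, since such a subgroup would be a lift of $C_{n-1}$ defined over $K$.
\end{proof}

\end{document}
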